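\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathsf{m}}
\newcommand{\psind}{{\boldsymbol{\rho_0}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gfat}{{\boldsymbol{\mathcal{G}}}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title[The Mukai inequality via Morse theory]
{The Mukai inequality for Hamiltonian GKM spaces via Morse theory}
\author{Claude}
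\date{Autonomous unpublished manuscript}

\begin{abstract}
Holmes recently established the generalised symplectic Mukai inequality for two classes of Hamiltonian GKM spaces, those of large pseudoindex and those with a special vertex, by computing equivariant Gromov--Witten invariants. We give a short proof of both theorems that uses no moduli spaces of curves. It rests on a count of the ways in which an invariant sphere breaks into a chain of invariant spheres, which we obtain from the Morse theory of the moment map on isotropy submanifolds. The same count determines the GKM graph when equality holds, in both classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper shows that two recent Mukai-type theorems in Hamiltonian geometry are consequences of classical equivariant Morse theory.

The \emph{generalised Mukai conjecture} \cite{Muk88,BCDD03} bounds the Picard number of a Fano manifold in terms of its dimension and pseudoindex. Wi\'sniewski \cite{Wis90} treated Fano manifolds of large pseudoindex, and a proof for all Fano manifolds, based on Gromov--Witten theory, has been announced in \cite{OAI26}. The question was carried over to symplectic manifolds in \cite{CPS23}. For a closed symplectic manifold $(X,\omega)$ of dimension $2n$, let the \emph{pseudoindex} $\psind=\psind(X,\omega)$ be the infimum of $\int_C c_1(TX)$ over embedded symplectic $2$-spheres $C$ (cf.\ \cite{Cha20}). The \emph{generalised symplectic Mukai inequality} reads
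\[
b_2(X)(\psind-1)\le n.
\]
Since $X$ need not be projective, the algebraic results do not apply to it.

\textbf{Spaces.} Throughout, $(X,\omega,T)$ is a \emph{Hamiltonian GKM space} \cite{GKM98} of dimension $2n>0$. Thus $X$ is closed and connected, the compact torus $T$ acts effectively and in a Hamiltonian fashion, the fixed points are isolated, and no two weights at a fixed point are proportional. The fixed points and the invariant $2$-spheres, labelled by their weights, form the \emph{GKM graph} $\Gfat$. An edge $vw$ has a \emph{class} $[vw]\in H_2(X;\RR)$ and a \emph{magnitude} $\m(vw):=\langle c_1(TX),[vw]\rangle$.

\textbf{Methods.} On every isotropy submanifold containing the sphere of an edge $vw$, Morse theory gives an inequality between numbers of edges at $v$ and at $w$. We add up these inequalities along a line in the Lie algebra of $T$, and the sum is a bound on $\m(vw)$.

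\subsection{Main results}

We prove the two main theorems of Holmes \cite[Theorems~1.1 and~1.2]{Hol26}. Projections of GKM graphs are recalled in \S\ref{sec:graphs}.

\begin{theorem}\label{thm:large}
Let $(X,\omega,T)$ be a Hamiltonian GKM space of dimension $2n>0$.
\begin{enumerate}
\item If $\psind>(n+2)/2$, then $b_2(X)=1$.
\item If $\psind=(n+2)/2$ and $b_2(X)\neq1$, then $b_2(X)=2$ and $\Gfat$ is isomorphic to a projection of the standard GKM graph of $(\CP^{n/2})^2$.
\end{enumerate}
\end{theorem}

Let $\C\subset H_2(X;\RR)$ be the convex cone generated by all edge classes. Following \cite{Hol26}, call a vertex \emph{special} if the classes of the edges at that vertex already generate $\C$.

\begin{theorem}\label{thm:special}
Let $(X,\omega,T)$ be a Hamiltonian GKM space of dimension $2n>0$ with a special vertex. Then
\[
b_2(X)(\psind-1)\le n.
\]
If equality holds, then $\Gfat$ is isomorphic to a projection of the standard GKM graph of $(\CP^{\psind-1})^{b_2(X)}$.
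\end{theorem}

The last sentence of Theorem~\ref{thm:special} is not in \cite{Hol26}. It comes from the same argument as Theorem~\ref{thm:large}(2).

\subsection{The technical result}

Both theorems are deduced from one statement about a single edge.

\begin{definition}\label{def:break}
Let $vw$ be an edge, $u\ne w$ a neighbour of $v$, and $k\ge0$ an integer. The pair $(u,k)$ \emph{breaks $vw$ towards} a vertex $z$ if there are a path $p_0\dots p_s$ from $p_0=u$ to $p_s=z$, with $s\ge0$, and positive integers $d_1,\dots,d_s$ such that
\begin{equation}\label{eq:break}
[vw]=k\,[vu]+\sum_{j=1}^s d_j\,[p_{j-1}p_j].
\end{equation}
\end{definition}

\begin{theorem}\label{thm:break}
For every edge $vw$ of $\Gfat$,
\begin{enumerate}
\item at least $\m(vw)-2$ pairs break $vw$ towards $w$, and
\item at least $\m(vw)+n-3$ pairs break $vw$ towards $w$ or towards a neighbour of $w$.
\end{enumerate}
\end{theorem}

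One may view this as a combinatorial form of Mori's bend-and-break \cite{Mor79}, since $\m(vw)+n-3$ is the expected dimension of the space of rational curves in class $[vw]$. This analogy plays no role in the proof.

\subsection{Relation to earlier work}

The proofs in \cite{Hol26} require equivariant Gromov--Witten invariants of symplectic manifolds and their virtual localisation formula \cite{LS17,Hir25}. Holmes derives from these a bound on the magnitude of certain paths, a connectivity theorem and a local Mukai-type theorem. The product structure in Theorem~\ref{thm:large}(2) then needs a further analysis of weights around quadrilaterals \cite[Proposition~7.4]{Hol26}.

We keep his overall plan. Corollaries~\ref{cor:connected} and~\ref{cor:local}(1) below are essentially \cite[Corollary~1.4 and Theorem~5.5]{Hol26}, and the reductions to a single vertex in \S\ref{sec:large} and \S\ref{sec:special} are his. What changes is that Gromov--Witten theory is replaced by Lemma~\ref{lem:degree}, no bound for paths is needed, and the quadrilaterals appear as the equality case of a count. Our proofs assume no result of \cite{Hol26}. We do not treat its further results on quadrics and normal bundles.

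Lemma~\ref{lem:degree} is built from known techniques. The classes in its Step~2 are Kirwan's \cite{Kir84} (see also \cite[\S2]{TW99}). For generic components of the moment map, classes supported on monotone paths are due to Guillemin and Zara \cite{GZ01,GZ02}, and their restrictions to the two ends of an edge are compared in \cite{GZ02} and by Goldin and Tolman \cite{GT09}. Passing to isotropy submanifolds is a standard device for circle actions, see e.g.\ \cite{Kar99}. The step that we believe to be new is the summation in \S\ref{sec:sum}, which turns such comparisons into a bound on $c_1(TX)$.

\subsection{Other versions of the pseudoindex}

Invariant spheres are symplectic, so $\m(e)\ge\psind$ for every edge $e$. We use nothing else about $\psind$. Hence the results also hold for the equivariant pseudoindex $\min_e\m(e)$ of \cite{Cha20}, and for the algebraic pseudoindex of a smooth projective GKM variety.

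\subsection{Structure of the paper}

Standard facts are collected in \S\ref{sec:gkm}. The Morse-theoretic lemma occupies \S\ref{sec:morse}. Theorem~\ref{thm:break} and two corollaries are proved in \S\ref{sec:bounds}, and the main results in \S\ref{sec:mukai}.

\section{GKM theory}\label{sec:gkm}

\subsection{GKM graphs and their projections}\label{sec:graphs}

Let $\ft$ be the Lie algebra of $T$. We normalise weights so that $\exp\xi$ acts on a line of weight $\alpha\in\ft^\vee$ by $e^{2\pi i\langle\alpha,\xi\rangle}$. Write $\Gfat=(\G,\alpha)$, where $\G$ is the underlying graph, with vertex set $V=X^T$, and $\alpha(vw)=-\alpha(wv)$ is the weight at $v$ of the sphere joining $v$ to $w$. The \emph{area} $\langle[\omega],[vw]\rangle$ of an edge is positive.

We say that $\Gfat$ is \emph{isomorphic to a projection} of a GKM graph $(\G',\alpha')$ with torus $T'$ if $\G'$ can be identified with $\G$ so that $\alpha=\psi\circ\alpha'$ for a linear surjection $\psi\colon(\ft')^\vee\to\ft^\vee$.

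\begin{example}\label{ex:product}
The \emph{standard GKM graph} of $(\CP^d)^b$ has vertex set $\{0,\dots,d\}^b$, and two vertices are adjacent when they differ in exactly one coordinate. An edge that changes the $i$-th coordinate from $j$ to $k$ has weight $t_{i,k}-t_{i,j}$. Here $t_{i,0}=0$, and the $t_{i,j}$ with $j\ge1$ form a basis of the dual Lie algebra of $(S^1)^{bd}$.
\end{example}

\subsection{Standard facts}

We use the following basic properties, for which see \cite{Ati82}, \cite{Kir84} and \cite[\S1]{GZ01}. Cohomology has real coefficients.

\begin{enumerate}
\item[(F1)] The graph $\G$ is simple, connected and $n$-regular. The weights span $\ft^\vee$, and the edge classes span $H_2(X;\RR)$. If no weight vanishes on $\xi\in\ft$, then there is exactly one vertex at which all weights are positive on $\xi$.

\item[(F2)] For an edge $vw$, the other neighbours $u_1,\dots,u_{n-1}$ of $v$ and $z_1,\dots,z_{n-1}$ of $w$ can be numbered so that
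\[
\alpha(wz_i)=\alpha(vu_i)-a_i\,\alpha(vw),\qquad a_i\in\ZZ,\qquad \sum_{i=1}^{n-1}a_i=\m(vw)-2.
\]
The $a_i$ are the degrees in an equivariant splitting of the normal bundle of the sphere.

\item[(F3)] An equivariant cohomology class $\tau$ on an invariant submanifold restricts at each fixed point $p$ to a polynomial $\tau(p)$ on $\ft$. If the submanifold contains the sphere of an edge $pq$, then $\alpha(pq)$ divides $\tau(p)-\tau(q)$.

\item[(F4)] Every $a\in H^2(X)$ has a \emph{potential}, meaning a map $\phi\colon V\to\ft^\vee$ with
\[
\phi(q)-\phi(p)=\langle a,[pq]\rangle\,\alpha(pq)\qquad\text{for all edges }pq.
\]
Up to sign, it is the restriction to $V$ of an equivariant lift of $a$. We choose the sign of the moment map $\nu$ so that $\nu|_V$ is a potential of $[\omega]$.
\end{enumerate}

Summing (F4) around a closed path $q_0\dots q_l$ and letting $a$ vary, we get the known relation (cf.\ \cite[Proposition~2.34]{HM25})
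\begin{equation}\label{eq:loop}
\sum_{j=1}^l\langle\alpha(q_{j-1}q_j),\xi\rangle\,[q_{j-1}q_j]=0\qquad\text{for all }\xi\in\ft.
\end{equation}

\section{Equivariant Morse theory}\label{sec:morse}

\begin{definition}
Fix $\xi\in\ft$. The \emph{slope} of an oriented edge $pq$ is $\xi(pq):=\langle\alpha(pq),\xi\rangle$. The edge is \emph{integral} if its slope is an integer, \emph{rising} if its slope is a positive integer, and \emph{flat} if its slope is zero. We call $\xi$ \emph{admissible} if no vertex lies on two flat edges.
\end{definition}

\begin{lemma}\label{lem:degree}
Let $\xi$ be admissible and let $vw$ be a rising edge. Let $S=\{w\}$, or $S=\{w,z\}$ for a flat edge $wz$. Let $R\supseteq S$ be the set of vertices from which $S$ can be reached along rising edges, and let $\deg_R(p)$ be the number of integral edges $pq$ with $q\in R$. Then
\[
\deg_R(v)\ge\deg_R(w).
\]
\end{lemma}

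\begin{proof}
Let $Y$ be the component through $w$ of the fixed locus of $\exp\xi\in T$. It is a closed $T$-invariant symplectic submanifold, say of dimension $2N$. At each vertex of $Y$ exactly $N$ edges are integral, and these are the edges whose spheres lie in $Y$. In particular $R\subset Y$. In this proof, vertices and edges are those of $Y$.

The function $f:=\langle\nu,\xi\rangle|_Y$ is a $T$-invariant Morse--Bott function whose critical components are closed invariant symplectic submanifolds \cite{Ati82}. Each component $F$ therefore contains a vertex $p$. The flat edges at $p$ span $T_pF$, and the rising edges at $p$ span the fibre of the positive normal bundle $E_F$, which is a complex bundle. As $\xi$ is admissible, $F$ is a vertex or the sphere of a flat edge.

\emph{Step 1: ordering the vertices.}
Choose a total order $\succ$ on the vertices in which $f(q)>f(p)$ implies $q\succ p$. On each level of $f$, place the vertices outside $R$ above those in $R$. Since $f\le f(w)$ on $R$, we may also make $w$ the greatest element of $R$. An edge $pq$ with $q\succ p$ is rising or flat, and in both cases
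\begin{equation}\label{eq:closed}
q\in R\ \Longrightarrow\ p\in R.
\end{equation}
Let $\Lambda_p$ be the product of the weights $\alpha(pq)$ over all edges $pq$ with $q\succ p$.

\emph{Step 2: for each vertex $p$, some homogeneous $\tau_p\in H_T^*(Y)$ satisfies $\tau_p(p)=\Lambda_p$ and $\tau_p(q)=0$ for all $q\succ p$.}
If $c<c'$ are regular values enclosing a single critical value, the Thom isomorphism gives
\[
H_T^*\bigl(\{f\ge c\},\{f\ge c'\}\bigr)\cong\bigoplus_{c<f(F)<c'}H_T^{*-\operatorname{rk}_\RR E_F}(F).
\]
These groups vanish in odd degrees, so every class on a set $\{f\ge c\}$ extends to $Y$. Hence each homogeneous $\gamma\in H_T^*(F)$ yields a homogeneous class on $Y$ which restricts to $\gamma\cdot e_T(E_F)$ on $F$, where $e_T$ is the equivariant Euler class, and to zero on every other critical component $F'$ with $f(F')\ge f(F)$.

Apply this to the component $F$ through $p$. If $F$ is the sphere of an edge $pq$ with $q\succ p$, let $\gamma$ be the equivariant Poincar\'e dual of $p$ in $F$, so that $\gamma(p)=\alpha(pq)$ and $\gamma(q)=0$. Otherwise let $\gamma=1$. The resulting class is $\tau_p$.

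\emph{Step 3: some homogeneous $\tau\in H_T^*(Y)$ satisfies $\tau(w)=\Lambda_w$ and vanishes at all vertices outside $R$.}
Start with $\tau=\tau_w$. Suppose that $\tau(p)\neq0$ for some $p\notin R$, and take the greatest such $p$. Then $w\succ p$, because $\tau$ vanishes above $w$. By \eqref{eq:closed}, every neighbour $q\succ p$ lies outside $R$, so $\tau(q)=0$. Since the weights at $p$ are pairwise non-proportional, (F3) shows that $\Lambda_p$ divides $\tau(p)$. Replace $\tau$ by
\[
\tau-\frac{\tau(p)}{\Lambda_p}\,\tau_p.
\]
This class has the same degree, vanishes at $p$, and is unchanged above $p$. After finitely many such replacements we obtain the required class.

\emph{Step 4: comparing degrees.}
All vertices above $w$ lie outside $R$, so $\deg\Lambda_w\le N-\deg_R(w)$. As $w\succ v$, the weight $\alpha(wv)$ does not divide $\Lambda_w=\tau(w)$. By (F3), $\tau(v)$ is therefore a non-zero polynomial, of degree $\deg\Lambda_w$. By (F3) again, it is divisible by $\alpha(vq)$ for each of the $N-\deg_R(v)$ edges $vq$ with $q\notin R$. Hence
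\[
N-\deg_R(v)\le\deg\Lambda_w\le N-\deg_R(w).\qedhere
\]
\end{proof}

\section{Proofs of magnitude bounds}\label{sec:bounds}

\subsection{Breaking an edge}\label{sec:sum}

\begin{proof}[Proof of Theorem~\ref{thm:break}]
For $n=1$ both bounds are zero, so let $n\ge2$. Put $\varepsilon=0$ for part (1) and $\varepsilon=1$ for part (2), and take $u_i,z_i,a_i$ from (F2).

Consider the affine hyperplane $H=\{\xi\in\ft:\xi(vw)=1\}$. By the GKM condition, none of the functions $\xi\mapsto\xi(vu_i)$ is constant on $H$, and the non-admissible points of $H$ lie in finitely many affine subspaces of codimension two in $H$. So we can fix an affine line $L\subseteq H$ which consists of admissible points and on which none of these functions is constant. Each of them takes each integer value exactly once on $L$. In other words, the sets
\[
I_\xi:=\{(i,k)\in\{1,\dots,n-1\}\times\ZZ:\ \xi(vu_i)=k\},\qquad\xi\in L,
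\]
are disjoint and cover $\{1,\dots,n-1\}\times\ZZ$.

Fix $\xi\in L$. If $\varepsilon=1$ and there is a flat edge $wz$, let $S=\{w,z\}$. Otherwise let $S=\{w\}$. Define $R$ as in Lemma~\ref{lem:degree}, and put
\[
B_\xi:=\{(i,k)\in I_\xi:\ k\ge0,\ u_i\in R\}.
\]
If $(i,k)\in B_\xi$, then $(u_i,k)$ breaks $vw$ towards a vertex of $S$. To see this, go from $v$ to $u_i$ (slope $k$), then along rising edges to $S$, then if necessary along the flat edge to $w$, and finally back to $v$ (slope $-1$). Relation \eqref{eq:loop} for this closed path is \eqref{eq:break}. It therefore suffices to bound $\sum_{\xi\in L}|B_\xi|$ from below.

Apart from $vw$, the integral edges at $v$ and at $w$ are the edges $vu_i$ and $wz_i$ with $(i,k)\in I_\xi$. Their slopes are $k$ and $k-a_i$. If $k<a_i+\varepsilon$, then $z_iw$ is rising or $z_i\in S$, so $z_i\in R$. Also $v\in R$. Consequently
\begin{align*}
\deg_R(v)&\le1+\#\{(i,k)\in I_\xi:k<0\}+|B_\xi|,\\
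\deg_R(w)&\ge1+\#\{(i,k)\in I_\xi:k<a_i+\varepsilon\},
\end{align*}
and Lemma~\ref{lem:degree} gives
\[
|B_\xi|\ge\sum_{(i,k)\in I_\xi}\bigl(\mathbf 1_{k<a_i+\varepsilon}-\mathbf 1_{k<0}\bigr).
\]
Only finitely many pairs $(i,k)$ give a non-zero summand. Summing over $\xi\in L$, we obtain
\[
\sum_{\xi\in L}|B_\xi|\ge\sum_{i=1}^{n-1}\sum_{k\in\ZZ}\bigl(\mathbf 1_{k<a_i+\varepsilon}-\mathbf 1_{k<0}\bigr)
=\sum_{i=1}^{n-1}(a_i+\varepsilon)=\m(vw)-2+\varepsilon(n-1).\qedhere
\]
\end{proof}

\begin{example}
The graph of a Hirzebruch surface is a quadrilateral $vuzw$, where $vw$ and $uz$ are sections of self-intersection $a\ge0$ and $-a$. Here $\m(vw)=a+2$, and the pairs promised by Theorem~\ref{thm:break} come from the relations
\[
[vw]=k[vu]+[uz]+(a-k)[zw],\qquad0\le k\le a.
\]
The pair $(u,k)$ breaks $vw$ towards $w$ if $k<a$, and towards $z$ if $k=a$.
\end{example}

\subsection{Connectedness by short edges}

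Call an edge \emph{short} if its magnitude is at most $n+1$.

\begin{corollary}\label{cor:connected}
Any two vertices are joined by a path of short edges, and the classes of short edges span $H_2(X;\RR)$.
\end{corollary}

\begin{proof}
If $vw$ is not short, then at least $n$ pairs $(u,k)$ break it towards $w$. At most $n-1$ of them have $k=0$, so one has $k\ge1$. For this pair we also have $s\ge1$ in \eqref{eq:break}, because $u\ne w$. Thus $vp_0\dots p_s$ is a path from $v$ to $w$ whose edges all have smaller area than $vw$, and $[vw]$ is a combination of their classes. By induction on area, the ends of every edge are joined by short edges, and its class is a combination of classes of short edges. Now apply (F1).
\end{proof}

\subsection{Edges of minimal class at a vertex}

\begin{definition}
The class $A$ of an edge at $v$ is \emph{minimal at $v$} if it cannot be written as the class of an edge at $v$ plus a non-empty sum of edge classes. It is \emph{irreducible} if it is not a sum of two or more edge classes. Repetitions are allowed in these sums.
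\end{definition}

An irreducible class is minimal at every vertex where it occurs.

\begin{corollary}\label{cor:local}
Suppose that $A=[vw]$ is minimal at $v$, and let $t$ be the number of edges of class $A$ at $v$.
\begin{enumerate}
\item We have $t\ge\m(vw)-1$.
\item If $t=\m(vw)-1$ and $A$ is irreducible, then for every neighbour $u\ne w$ of $v$:
\begin{enumerate}
\item if $[vu]=A$, then $u$ is adjacent to $w$;
\item there is an edge $uz$ of class $A$ such that $z$ is equal or adjacent to $w$.
\end{enumerate}
\end{enumerate}
\end{corollary}

\begin{proof}
Consider the pairs $(u,k)$ counted in Theorem~\ref{thm:break}(2). If $k\ge1$, minimality forces $k=1$ and $s=0$ in \eqref{eq:break}. Then $[vu]=A$, and $u=z$ is adjacent to $w$. So at most $t-1$ pairs have $k\ge1$, while at most $n-1$ have $k=0$. Therefore
\[
\m(vw)+n-3\le(t-1)+(n-1),
\]
which is (1).

If equality holds, all these possible pairs occur. The pairs with $k=1$ give (a). For a pair $(u,0)$, irreducibility forces $s=1$ and $d_1=1$ in \eqref{eq:break}, which gives (b).
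\end{proof}

\section{The symplectic Mukai inequality}\label{sec:mukai}

\subsection{The inequality at a vertex and its equality case}

\begin{proposition}\label{prop:vertex}
Let $A_1,\dots,A_b$ be distinct classes that are minimal at a vertex $v_0$, where $1\le b\le b_2(X)$. Then
\[
b(\psind-1)\le n.
\]
If equality holds, then $b_2(X)=b$ and $\Gfat$ is isomorphic to a projection of the standard GKM graph of $(\CP^{\psind-1})^b$.
\end{proposition}

\begin{proof}
Counting the edges at $v_0$ by means of Corollary~\ref{cor:local}(1), we find
\[
n\ge\sum_{i=1}^b\bigl(\langle c_1(TX),A_i\rangle-1\bigr)\ge b(\psind-1).
\]
Assume that equality holds, and put $d:=\psind-1\ge1$. Then each $A_i$ has Chern number $\psind$. It is irreducible, because a sum of two or more edge classes has Chern number at least $2\psind$.

\emph{Step 1: every vertex has exactly $d$ edges of each class $A_i$.}
Call a vertex \emph{full} if all of $A_1,\dots,A_b$ occur at it. At a full vertex each $A_i$ occurs at least $d$ times by Corollary~\ref{cor:local}(1). Since $n=bd$, each occurs exactly $d$ times and no other class occurs. By Corollary~\ref{cor:local}(2b), all neighbours of a full vertex are full. As $v_0$ is full and $\G$ is connected, every vertex is full.

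In particular, Corollary~\ref{cor:local}(2) applies to every edge. Moreover, the $A_i$ span $H_2(X;\RR)$, so they form a basis and $b_2(X)=b$. Let $\phi_1,\dots,\phi_b$ be potentials of the dual basis. Along an edge $pq$ of class $A_i$, the map $\phi_i$ changes by $\alpha(pq)\ne0$ and the other $\phi_j$ do not change. Let $P_i(v)\subset\ft^\vee$ be the set of values taken by $\phi_i$ at $v$ and its neighbours. Its $d+1$ elements are $\phi_i(v)$ and the $\phi_i(w)$ with $[vw]=A_i$.

\emph{Step 2: the set $P_i(v)$ does not depend on $v$.}
It suffices to show $P_i(v)\subseteq P_i(u)$ for every edge $vu$. Clearly $\phi_i(v),\phi_i(u)\in P_i(u)$, so consider $\phi_i(w)$ with $[vw]=A_i$ and $w\ne u$. If $[vu]=A_i$, then $w$ is a neighbour of $u$ by Corollary~\ref{cor:local}(2a), and we are done. If $[vu]=A_j$ with $j\ne i$, take the edge $uz$ of class $A_i$ given by Corollary~\ref{cor:local}(2b). Then
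\[
\phi_j(z)=\phi_j(u)\ne\phi_j(v)=\phi_j(w).
\]
So $z\ne w$, and the edge $wz$ has class $A_j$. Hence $\phi_i(w)=\phi_i(z)\in P_i(u)$.

\emph{Step 3: identifying the graph.}
Write $P_i=\{x_{i,0},\dots,x_{i,d}\}$ for the set found in Step~2, and thereby identify $P_1\times\dots\times P_b$ with the vertex set of the graph in Example~\ref{ex:product}. The map
\[
\Phi=(\phi_1,\dots,\phi_b)\colon V\longrightarrow P_1\times\dots\times P_b
\]
sends the neighbours of each $v$ bijectively to the neighbours of $\Phi(v)$. It is thus a covering of a connected graph, and all its fibres have the same size. Define a linear map $\psi$ by $\psi(t_{i,j})=x_{i,j}-x_{i,0}$. For every edge $pq$ of $\G$, it sends the standard weight of $\Phi(p)\Phi(q)$ to $\alpha(pq)$.

Vertices in the same fibre of $\Phi$ therefore have the same weights. By (F1), only one vertex has all its weights positive on a given generic $\xi$, so the fibre through that vertex is a single point. Hence $\Phi$ is an isomorphism of graphs. Finally, $\psi$ is surjective because the weights span $\ft^\vee$.
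\end{proof}

\subsection{The large pseudoindex case}\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We have $b_2(X)\ge1$ since $[\omega]\ne0$. Suppose that $\psind\ge(n+2)/2$ and $b_2(X)\ge2$. A sum of two or more edge classes has Chern number at least $n+2$, so the class of every short edge is irreducible. By Corollary~\ref{cor:connected}, the short edges form a connected graph and do not all have the same class. Hence two short edges of different classes share a vertex.

Proposition~\ref{prop:vertex} with $b=2$ gives $2(\psind-1)\le n$. This forces $\psind=(n+2)/2$, which proves (1). The equality case of the proposition then proves (2).
\end{proof}

\subsection{The special vertex}\label{sec:special}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
The polyhedral cone $\C$ spans $H_2(X;\RR)$, and it contains no line because areas are positive. So it has at least $b_2(X)$ extremal rays. Let $v$ be special. Every extremal ray contains the class of an edge at $v$, and we choose such a class $A$ of least area.

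This class is minimal at $v$. Indeed, if $A$ were $[vu]$ plus a non-empty sum of edge classes, then $[vu]$ would lie on the same extremal ray and have smaller area. We thus obtain $b_2(X)$ distinct classes that are minimal at $v$, and both assertions follow from Proposition~\ref{prop:vertex} with $b=b_2(X)$.
\end{proof}

\begin{remark}
Holmes shows by a root-theoretic computation that the base point of a smooth Schubert variety is special \cite[\S7.2.1]{Hol26}. His Mukai inequality for these varieties \cite[Corollary~1.3]{Hol26} is therefore also independent of Gromov--Witten theory. So is the bound $\psind\le n+1$, with its description of $\Gfat$ in the case of equality \cite[Theorem~6.1]{Hol26}: apply Proposition~\ref{prop:vertex} with $b=1$ to the class of an edge of least area.
\end{remark}

\end{document}
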